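\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}

\begin{center}
{\large\bf Trace class Baxter operators and the complete spectrum\\
of the simplest $q$-deformed model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the spectral problem for a periodic chain of even length whose Lax operator contains one Weyl pair, with complex $q$, $0<|q|<1$. The lattice sine-Gordon and $q$-DST models are included. Two explicit $Q$-operators are shown to be of trace class in representations without a reference state. Their Wronskian is a product of theta functions, and their root vectors are complete. A polynomial is an eigenvalue of the transfer matrix if and only if its Hill determinant is a nonzero multiple of this product. Each eigenvalue has exactly one eigenvector, and its algebraic multiplicity is the multiplicity of the corresponding solution of the quantization condition. The results hold for every twist in the punctured unit disc, apart from finitely many explicit resonances.
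\end{abstract}

\section{Introduction}

A Baxter operator \cite{Baxter} is a commuting family $Q(z)$ which commutes with the transfer matrix $\tau(z)$ and obeys a second order difference equation. For models with the trigonometric $R$-matrix this equation can be written as
\be
\tau(z)Q(z)=Q(z/p)+d(z)Q(pz),\qquad p=q^2,
\label{TQ}
\ee
where $d$ comes from the quantum determinant. One looks for two solutions and for their Wronskian \cite{BLZ}, and then asks whether these relations determine the spectrum.

Kovalsky and Pronko \cite{KP} studied this problem for the Lax operator
\be
L(x)=\begin{pmatrix}u&xv^{-1}\\-xv&u^{-1}\end{pmatrix},
\qquad uv=qvu,\qquad 0<|q|<1,
\label{Lax}
\ee
and for the $q$-DST chain. For (\ref{Lax}) they obtained one $Q$-operator as a formal series, from a variant of the Faddeev--Volkov $R$-matrix \cite{FV}. They did not specify a representation, their candidate for the second operator involves an undefined trace, and the passage to the sine-Gordon model remained open.

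Much more is known in related settings. Two formal $Q$-operators and their Wronskian were found for the relativistic Toda chain in \cite{PS}. For the six-vertex chain of Verma modules, where the weight spaces are finite-dimensional, explicit kernels and functional relations are given in \cite{DKK,Mang,BS1}. The sinh-Gordon chain has been studied by $Q$-operators and separation of variables in the modular representation \cite{BT}, and for real $q$ with a unitary Cartan generator \cite{BS2,Ser}. Closest to our problem are the papers \cite{LN,JLN}. They give eigenvectors of the rational chain in modules without highest or lowest weight, as instanton series in the twist. A nonstationary $q$-difference equation of the same kind is discussed in \cite{Awata}. Such series do not determine the spectrum at a finite twist, and they have poles when the weights of different sites coincide. We know of no completeness or multiplicity theorem for these modules.

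Here we prove such a theorem for the chain (\ref{Lax}) with $2M$ sites, for its sine-Gordon version and for the $q$-DST chain. The representations act in $\ell^2(\Z^{M-1})$ and depend on numbers $\gamma_1,\dots,\gamma_M$, which may coincide. We construct two trace class operators $Q$ and $\tQ$ with the Wronskian
\[
Q(z)\tQ(1/z)-\kappa(1-z)^M(1-\mu/z)^M\,Q(pz)\tQ(p/z)
=\prod_{j=1}^M\frac{\theta(\gamma_jz)}{\theta(\gamma_j)},
\]
where $\kappa$ is the twist and $\mu$ is the mass parameter. We then show that this relation and the Baxter equations give the whole spectrum, with no spurious solutions, and also give its Jordan structure. The precise statement is in Section 5.1.

Several ingredients are borrowed. The kernels are made of the one-sided hypergeometric weights of \cite{KP,Mang,BS1}, which also occur in the $q$-Hahn process \cite{Pov}. The Baxter equation is obtained by the usual triangularity argument \cite{Baxter,PG}. Hill determinants were brought to the Toda chain in \cite{Gutz,PG}. Describing a root subspace by the local algebra of a fibre of a Wronski map is an idea of Mukhin, Tarasov and Varchenko \cite{MTV}, who treated finite-dimensional spaces.

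We use the notation
\[
(x)_n=\prod_{i=0}^{n-1}(1-xp^i),\qquad
\theta(x)=(x)_\infty(p/x)_\infty,\qquad
c_n(z)=\frac{(z)_n}{(p)_n},\quad c_{-1}=0 .
\]
For an integer $m$ put $m_\pm=\max(\pm m,0)$, and for a multi-index put $|n|=\sum n_j$. Site indices are cyclic.

\section{The first $Q$-operator}

\subsection{$Q$-operator as a series in the Weyl generators}

Let $T(x)=\tr L_1(\xi_1x)\cdots L_N(\xi_Nx)$, $N\ge3$. By the $RLL$ relation \cite{Faddeev} the operators $T(x)$ commute with one another. They also commute with $U=u_1\cdots u_N$. Put
\[
z=-qx^2,\qquad z_j=\xi_{j+1}^2z,\qquad
w_j=-q\,\frac{\xi_j}{\xi_{j+1}}\,u_jv_ju_{j+1}v_{j+1}^{-1}.
\]
Then $w_jw_{j+1}=pw_{j+1}w_j$, and the other pairs commute. The monomials $w^{[n]}=p^{n_1n_N}w_1^{n_1}\cdots w_N^{n_N}$ are linearly independent and multiply by the cyclically symmetric rule
\be
w^{[n]}w^{[m]}=p^{-\sum_j n_{j+1}m_j}\,w^{[n+m]}.
\label{mult}
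\ee

Let us express $\tau(z)=UT(x)$ through them. Give the bond $(j,j+1)$ the label $\epsilon_j=1$ if it carries the first auxiliary index, and $\epsilon_j=0$ otherwise. A site between bonds labelled $(0,0)$, $(1,1)$, $(0,1)$, $(1,0)$ contributes $1$, $u^2$, $-\xi xuv$, $\xi xuv^{-1}$ respectively. Since $uv^{-1}uv=qu^2$, a maximal run of bonds $i,\dots,j$ labelled $1$ contributes $z_j(-p)^{i-j-1}w_i\cdots w_j$. The full ring gives the central element $U^2=(-p)^{-N}w^{[1,\dots,1]}$. Thus
\be
\tau(z)=\sum_{\epsilon\in\{0,1\}^N}(-p)^{-|\epsilon|}
\prod_jz_j^{\epsilon_j(1-\epsilon_{j+1})}\,w^{[\epsilon]}.
\label{tauw}
\ee

Consider the formal series
\be
F(z)=\sum_{n_1,\dots,n_N\ge0}\ \prod_jc_{n_j}(z_j)\,w^{[n]}.
\label{F}
\ee
For $\xi_j=1$ it is the first operator of \cite{KP}, with the cyclic shift and a power of $U$ removed. By (\ref{mult}), the coefficient of $w^{[n]}$ in $\tau(z)F(z)$ is $\tr G_{n_1}(z_1)\cdots G_{n_N}(z_N)$, where
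\[
G_n(z)=\begin{pmatrix}c_n(z)&p^{-n}c_n(z)\\
-p^{-1}z\,c_{n-1}(z)&-p^{-n}c_{n-1}(z)\end{pmatrix}.
\]
Both column sums equal $c_n(z/p)$. Hence all these matrices are triangular in one basis, with diagonal entries $c_n(z/p)$ and $-p^{-n}(1-z)c_{n-1}(pz)$. Using (\ref{mult}) again, we see that $F$ satisfies (\ref{TQ}) with
\[
d(z)=U^2\prod_j(1-z_j).
\]

For any polynomials $t=\sum t_rz^r$ and $d=\sum d_rz^r$ with $t_0=1+d_0$, the equation $t(z)\chi(z)=\chi(z/p)+d(z)\chi(pz)$ for $\chi=\sum\chi_mz^m$ reads
\be
(p^{-m}-1)(1-d_0p^m)\chi_m=\sum_{r\ge1}(t_r-p^{m-r}d_r)\chi_{m-r}.
\label{rec}
\ee
We always normalize $\chi_0=1$. For $t=\tau$ the $\chi_m$ are power series in the $w_j$, built from the commuting coefficients of $\tau$. The coefficients of $z^r$ in $\tau$ and $d$ have degree at least $r$ in the $w_j$. So $\chi_m$ has degree at least $m$, and we may put $z=1$. The recursion gives $F(z)=\chi(z)F(0)$. Therefore
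\be
Q(z):=F(z)F(1)^{-1}=\chi(z)/\chi(1)
\label{Qdef}
\ee
satisfies (\ref{TQ}) and commutes with all $\tau(z')$ and $Q(z')$. These identities hold for any $w_j$ with the above commutation relations.

\subsection{The sine-Gordon and $q$-DST models}

From now on $N=2M$, $M\ge2$, and $z_{2j}=z$, $z_{2j-1}=z/\mu$. The value $\mu=1$ gives the homogeneous chain of \cite{KP}. For general $\mu$, a product of two neighbouring Lax operators is the sine-Gordon Lax operator \cite{Faddeev}. The reduction to that model fixes $u_jv_j^{-1}u_{j+1}v_{j+1}$, which commutes with the entries of $L_jL_{j+1}$. This operator commutes with every $w_i$, so (\ref{Qdef}) survives the reduction. A shift by one site and a rescaling of $z$ exchange $\mu$ and $1/\mu$. We take $|\mu|\le1$.

Let us realize the generators as
\[
w_{2j-1}=\mu k_j,\qquad w_{2j}=y_jS_j,\qquad j=1,\dots,M,
\]
where the $y_j$ are scalars and $S_j$ replaces $(k_j,k_{j+1})$ by $(k_j/p,pk_{j+1})$. Then
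\[
S^nf(k)=f(k')S^n,\qquad k_j'=k_jp^{n_{j-1}-n_j},
\]
and $K=k_1\cdots k_M$ and $\kappa=y_1\cdots y_M$ are central. The monomial with exponents $\sigma_j$ at $w_{2j-1}$ and $n_j$ at $w_{2j}$ becomes $y^n\prod_j(\mu k_jp^{n_{j-1}})^{\sigma_j}S^n$, because these operators obey (\ref{mult}). Summing over the odd bonds in (\ref{tauw}) gives
\be
\tau(z)=\sum_{\epsilon\in\{0,1\}^M}y^\epsilon\prod_j
\ell_{\epsilon_{j-1}\epsilon_j}(k_j)\,S^\epsilon,\quad
\ell(k)=\begin{pmatrix}1-zk/p&-(1-\mu k/p)/p\\ z(1-k)&(\mu k-z)/p\end{pmatrix}.
\label{tau}
\ee
This is the six-vertex chain of arbitrary spin with twist $\kappa$. In particular,
\be
\tau(z)=1+\kappa K(\mu/p)^M+\sum_{r=1}^{M-1}H_rz^r+(K+\kappa)(-z/p)^M .
\label{H}
\ee
The coefficient in (\ref{TQ}) is now
\be
d(z)=\kappa K(-z/p)^Mb(z),\qquad b(z)=(1-z)^M(1-\mu/z)^M .
\label{d}
\ee
The sums over $\sigma_j$ in (\ref{F}) are done by the $q$-binomial theorem. It gives $F(1)=\prod_j(k_j)_\infty/(\mu k_j)_\infty$ and
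\be
Q(z)=\sum_{n\ge0}y^n\prod_{j=1}^M\left[c_{n_j}(z)\,
\frac{(\mu k_j')_{n_j}}{(k_j')_{n_j}}\,
\frac{(zk_jp^{n_{j-1}})_\infty}{(k_jp^{n_{j-1}})_\infty}\right]S^n .
\label{Q}
\ee
Let $\mathcal R$ be the ring of formal series $\sum_{n\ge0}y^nf_n(k)S^n$ with $f_n$ meromorphic on $(\C^*)^M$. The identities of Section 2.1 hold in $\mathcal R$. Indeed, at each order in $y$ they equate finite sums of meromorphic functions with the same Taylor series at $k=0$.

These identities are polynomial in $\mu$ at each order, so $\mu=0$ is allowed. This value gives the $q$-DST model of \cite{KP}, with
\[
L_{DST}=\begin{pmatrix}xu^{-1}-x^{-1}u&a^+\\a&xu\end{pmatrix},\qquad
au=qua,\quad ua^+=qa^+u,\quad a^+a=q^{-1}(1-u^2).
\]
(The sign in the first entry is the one for which $L_{DST}$ degenerates at $x=1$.) For $k=u^{-2}$ and $z=px^2$, the matrix $-xu^{-1}L_{DST}$ is realized, up to a diagonal gauge transformation, by the transpose of $\ell$ with the shifts included.

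\section{The second $Q$-operator}

We obtain the second operator from a symmetry of the transfer matrix. Put $\tilde k_j=p/k_j$ and
\be
\tilde\tau(\zeta)=K^{-1}(-\zeta)^M\tau(p/\zeta).
\label{mirror}
\ee
Its local weights are $-(\zeta/k)\ell(k)$ at $z=p/\zeta$. The weights $01$ and $10$ occur equally often, so we may multiply the first by $-p^2$ and divide the second by $-p^2$. The weights $00$, $01$, $10$, $11$ then become
\[
1-\zeta\tilde k/p,\qquad \zeta(\mu-\tilde k),\qquad
-(1-\tilde k/p)/p,\qquad(\tilde k-\mu\zeta)/p .
\]
The same weights arise from (\ref{tauw}) for the reversed sequence of generators
\[
\dots,\ y_jS_j,\ \tilde k_j,\ y_{j-1}S_{j-1},\ \tilde k_{j-1},\ \dots,
\]
with the spectral parameter $\zeta$ at each $\tilde k_j$ and $\mu\zeta$ at each $y_jS_j$. This sequence has the commutation relations of the $w_j$, and its element $U^2$ equals $\kappa/K$. Thus Section 2.1 applies. The series (\ref{F}) becomes
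\[
\tilde F(\zeta)=\sum_{n\ge0}y^n\prod_j\left[c_{n_j}(\mu\zeta)
\frac{(\zeta\tilde k_jp^{n_j})_\infty}{(\tilde k_jp^{n_j})_\infty}\right]S^n,
\qquad
\tilde F(1)=\prod_j\frac{(\mu y_jS_j)_\infty}{(y_jS_j)_\infty}.
\]
Let us compute $\tQ(\zeta)=\tilde F(\zeta)\tilde F(1)^{-1}$. All shifts stand on the right, so at each site we can apply Heine's transformation \cite{GR},
\[
\frac{(s)_\infty}{(\mu s)_\infty}\sum_{n\ge0}
\frac{(\mu\zeta)_n(\tilde k)_n}{(p)_n(\zeta\tilde k)_n}\,s^n
=\sum_{n\ge0}\frac{(\zeta)_n(\tilde k/\mu)_n}{(p)_n(\zeta\tilde k)_n}\,(\mu s)^n .
\]
The result is
\be
\tQ(\zeta)=\sum_{n\ge0}y^n\prod_{j=1}^M\left[c_{n_j}(\zeta)\,
\frac{(\zeta\tilde k_jp^{n_j})_\infty}{(\tilde k_jp^{n_j})_\infty}
\prod_{i=0}^{n_j-1}\frac{\mu-\tilde k_jp^i}{1-\tilde k_jp^i}\right]S^n .
\label{Qt}
\ee
This element of $\mathcal R$ commutes with $\tau$, equals $1$ at $\zeta=1$, and satisfies
\be
\tilde\tau(\zeta)\tQ(\zeta)=\tQ(\zeta/p)+
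\frac\kappa K(1-\zeta)^M(1-\mu\zeta)^M\tQ(p\zeta).
\label{TQt}
\ee
In the variable $z=p/\zeta$ this reads
\be
\tau(z)\tQ(p/z)=K(-z/p)^M\tQ(1/z)+\kappa b(z/p)\tQ(p^2/z).
\label{TQt2}
\ee
So $\omega(z)\tQ(p/z)$ solves the same equation (\ref{TQ}) as $Q(z)$, for any scalar function with $\omega(z)=\kappa b(z)\omega(pz)$.

\section{Relations between $Q$ and $\tQ$}

Let us prove that in $\mathcal R$ we have $[Q(z),\tQ(\zeta)]=0$ and
\be
W(z):=Q(z)\tQ(1/z)-\kappa b(z)Q(pz)\tQ(p/z)
=\prod_{j=1}^M\frac{\theta(k_jz)}{\theta(k_j)} .
\label{W}
\ee
There are three steps.

First we describe the centralizer of $H_1=-p^{-1}\sum k_j+O(y)$. Call a term $y^nf(k)S^n$ diagonal if all $n_j$ are equal, so that $S^n=1$. Taking the commutator with $\sum k_j$ multiplies any other term by the nonzero function $\sum(k_j-k_j')$. Looking at the lowest order in $y$, we conclude that a series which commutes with $H_1$ and has no diagonal terms is zero. For the same reason we can find, order by order, $\Omega=1+O(y)$ such that $\Omega^{-1}H_1\Omega$ is diagonal. A series commuting with $\Omega^{-1}H_1\Omega$ is diagonal, by the lowest order argument applied to its non-diagonal part. Hence the centralizer of $H_1$ is commutative, and $Q$ commutes with $\tQ$.

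Second, we eliminate $Q(z/p)$ and $\tQ(p^2/z)$ from $W(z/p)$ by (\ref{TQ}) and (\ref{TQt2}). The terms containing $\tau$ cancel, and we get
\be
W(z/p)=K(-z/p)^MW(z).
\label{quasi}
\ee
A nonzero holomorphic function on $\C^*$ with this property has exactly $M$ zeros modulo $p^\Z$, and their product lies in $K^{-1}p^\Z$. For $K\notin p^\Z$ it therefore cannot vanish to order $M$ at $z=1$.

Third, we look at the diagonal terms of $W$. The term of order zero is the right side of (\ref{W}). It is central, since it is invariant under every $S_j$. Consider the coefficient of $\kappa^m$, $m\ge1$. Each contribution to it from $Q(z)\tQ(1/z)$ contains, for every $j$, a factor $c_n(z)$ or $c_n(1/z)$ with $n\ge1$. These factors vanish at $z=1$, so the contribution has a zero of order at least $M$ there. The same is true of $b(z)$. By the second step the coefficient vanishes for generic $k$, and hence identically. The difference of the two sides of (\ref{W}) thus commutes with $H_1$ and has no diagonal terms. By the first step it is zero.

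\section{The spectrum of the $Q$-operators}

\subsection{The representation and the main result}

Fix a number $K\ne0$ and put
\[
\Gamma=\Big\{\gamma\in(\C^*)^M:\ \prod\gamma_j=K,\quad
\gamma_j\notin p^\Z,\quad\mu\gamma_j\notin p^\Z\Big\}.
\]
The last two conditions say that the off-diagonal weights in (\ref{tau}) do not vanish for $k\in\gamma_jp^\Z$, $z\neq0$. Our operators act on functions on $X=\{\eta\in\Z^M:\sum\eta_j=0\}$ by
\[
k_j=\gamma_jp^{\eta_j},\qquad(S^n\psi)(\eta)=\psi(\eta'),\qquad
\eta_j'=\eta_j+n_{j-1}-n_j .
\]
We take all $y_j$ equal to a number $y$, so that $\kappa=y^M$. Let $Y$ be the disc $|y|<1$ without the finitely many points where $\kappa K(\mu/p)^M$ or $\kappa/K$ belongs to $\{p^{-1},p^{-2},\dots\}$.

For $t=(t_1,\dots,t_{M-1})\in\C^{M-1}$, let $t(z)$ be the polynomial (\ref{H}) with $H_r$ replaced by $t_r$. Let $\chi_t$ and $\tilde\chi_t$ be the power series with constant term $1$ which solve (\ref{TQ}) and (\ref{TQt}) with $\tau$ replaced by $t$. For $y\in Y$ the recursion (\ref{rec}) determines them, and it gives $|\chi_m|\le C|p|^m\max_{1\le r\le2M}|\chi_{m-r}|$. So they are entire in $z$ and holomorphic in $(y,t)$. The Hill determinant of $t$ is
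\be
W_t(z)=\chi_t(z)\tilde\chi_t(1/z)-\kappa b(z)\chi_t(pz)\tilde\chi_t(p/z).
\label{Hill}
\ee
It satisfies (\ref{quasi}), and $W_t(1)=\chi_t(1)\tilde\chi_t(1)$.

The $H_r$ are unbounded difference operators, and we use $Q$ to specify where they act. Let $\mathcal L$ be the sum of all finite-dimensional subspaces of $\ell^2(X)$ invariant under $Q(z)$, $|z|<1$. The root subspace $E_t$ consists of the vectors of $\mathcal L$ annihilated by a power of each $H_r-t_r$.

\medskip\noindent
{\bf Theorem.} {\it Let $0<|q|<1$, $M\ge2$, $|\mu|\le1$, $y\in Y$ and $\gamma\in\Gamma$.

{\rm(a)} The series (\ref{Q}) and (\ref{Qt}) define commuting bounded operators $Q(z)$, $\tQ(z)$ on $\ell^2(X)$ for $|z|\le1$. They are of trace class for $|z|<1$. The Baxter equations hold at each point of $X$, and (\ref{W}) holds for $|z|=1$ with $k_j$ replaced by $\gamma_j$.

{\rm(b)} The spaces $E_t$ are finite-dimensional and their sum is dense in $\ell^2(X)$. The joint eigenvectors of the $Q(z)$ are exactly the solutions of $\tau(z)\psi=t(z)\psi$ lying in the spaces $E_t$. On such a vector
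\be
Q(z)=\chi_t(z)/\chi_t(1),\qquad\tQ(z)=\tilde\chi_t(z)/\tilde\chi_t(1).
\label{eig}
\ee
If $|y|<|p|$, every bounded solution of $\tau(z)\psi=t(z)\psi$ lies in $E_t$.

{\rm(c)} $E_t\ne0$ if and only if $W_t(1)\ne0$ and
\be
\frac{W_t(z)}{W_t(1)}=\prod_{j=1}^M\frac{\theta(\gamma_jz)}{\theta(\gamma_j)} .
\label{quant}
\ee

{\rm(d)} Let $y\ne0$, and regard (\ref{quant}) as a system of $M-1$ equations for $t$. As a module over $\C[H_1,\dots,H_{M-1}]$, the space $E_t$ is isomorphic to the local algebra of this system at the solution $t$. In particular, $\dim E_t$ is the multiplicity of the solution, and $E_t$ contains exactly one eigenvector up to a factor.}

\medskip
Parts (a)--(c) are proved in this section and part (d) in the next.

\subsection{Convergence and completeness}

Put $\|\eta\|=\sum_j(\eta_j)_-=\sum_j(\eta_j)_+$. Let $|z|\le\rho$, where $\rho>0$ is arbitrary. The numbers $c_n(z)$ are bounded. The ratios $(\mu k_j')_n/(k_j')_n$ are bounded by
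\[
\prod_{i\in\Z}\max\left(1,\left|\frac{1-\mu\gamma_jp^i}{1-\gamma_jp^i}\right|\right),
\]
which is finite because $|\mu|\le1$. Comparing factors in the same way gives $|(z\gamma_jp^m)_\infty/(\gamma_jp^m)_\infty|\le C\rho^{m_-}$. Hence the $j$-th square bracket in (\ref{Q}), which we call $g_j$, obeys
\be
|g_j|\le C\rho^{(m_j)_-},\qquad m_j=\eta_j+n_{j-1},
\label{est}
\ee
locally uniformly in $\gamma$. The brackets in (\ref{Qt}) obey the same bound with $m_j=n_j-\eta_j$.

For a bounded function $\psi$ and fixed $\eta$, the series $(Q(z)\psi)(\eta)$ and $(\tQ(z)\psi)(\eta)$ therefore converge to entire functions of $z$. For $\rho=1$ the sums over $n$ converge in operator norm. Now let $\rho<1$. For fixed $n$, the vector $m$ determines $\eta$ and $\sum m_j=|n|$. At most $(2s+|n|+1)^M$ such vectors have $\sum(m_j)_-=s$. So the sum of the absolute values of all matrix elements is at most
\[
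C\sum_{n,s}(2s+|n|+1)^M|y|^{|n|}\rho^s<\infty,
\]
and the operators are of trace class. Absolute convergence allows us to sum the formal identities of Sections 2--4. The right side of (\ref{W}) does not depend on $\eta$. This proves (a).

Let us introduce the local Hamiltonian
\be
h=Q'(1)=-\sum_j\left[\sum_{r\ge0}\frac{k_jp^r}{1-k_jp^r}
+\sum_{n\ge1}\frac{y^n}{1-p^n}\,S_j^n\,\frac{(\mu k_j)_n}{(k_j)_n}\right].
\ee
The first inner sum is $-(\eta_j)_-+O(1)$. So $h=D+V$, where $D$ is multiplication by $\|\eta\|$, and $V$ is bounded and holomorphic in $(y,\gamma)$. We use Keldysh's theorem in the following form \cite[Ch.~V, \S10]{GK}: if a self-adjoint operator has its resolvent in a Schatten class, then every bounded perturbation of it has compact resolvent and a complete system of root vectors. It applies because the number of $\eta$ with $\|\eta\|\le s$ grows polynomially.

The shift $S^n$ changes $\|\eta\|$ by at most $|n|$. For $|z|\le1$ the operators $Q(z)$ and $\tQ(z)$ thus have bounded commutators with $D$. They preserve its domain, commute with $h$, and preserve every root subspace $E$ of $h$.

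The following remark will be used several times. A finite-dimensional space of functions on $X$ is cut out by linear relations expressing each value $\psi(\eta)$ through a fixed finite set of values. If the space varies in a holomorphic vector bundle, these relations are locally holomorphic in the parameters. So if a family of functions has holomorphic values and lies in the bundle for an open set of parameters, it is a holomorphic section.

By this remark $Q(z)$ and $\tQ(z)$ preserve $E$ for all $z$. Since $Q(1)=1$, equation (\ref{TQ}) shows that $\tau(z)$ preserves $E$ as well. On $E$ the recursion (\ref{rec}) gives $Q(z)=\chi_H(z)Q(0)$, where the commuting matrices $H_r$ are substituted for the $t_r$. The same holds for $\tQ$. Putting $z=1$, we see that $\chi_H(1)$ and $\tilde\chi_H(1)$ are invertible and that
\be
Q(z)=\chi_H(z)\chi_H(1)^{-1},\qquad
\tQ(z)=\tilde\chi_H(z)\tilde\chi_H(1)^{-1}\qquad\text{on }E.
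\label{onE}
\ee

Conversely, a finite-dimensional subspace of $\ell^2(X)$ invariant under $Q(z)$, $|z|<1$, is invariant for all $z$, and hence under $h$ applied pointwise. It lies in the domain of $D$ because $V$ is bounded. So $\mathcal L$ is the sum of the root subspaces of $h$, and it is dense. By (\ref{onE}), the only eigenvalue of $h$ on $E_t$ is $\chi_t'(1)/\chi_t(1)$. Hence $E_t$ is finite-dimensional. The assertion about eigenvectors and (\ref{eig}) follow from (\ref{TQ}) and (\ref{onE}).

Finally, let $|y|<|p|$ and let $\psi\ne0$ be a bounded solution of $\tau(z)\psi=t(z)\psi$. The coefficients of $\tau$ at $\eta'$ are $O(|p|^{-\|\eta'\|})$, and $\|\eta'\|\le\|\eta\|+|n|$. So the formal identity $Q(z)\tau(z)=Q(z/p)+d(z)Q(pz)$ converges absolutely when applied to $\psi$ at a fixed $\eta$. It gives $Q(z)\psi=\chi_t(z)Q(0)\psi$, and in particular $\psi=\chi_t(1)Q(0)\psi$. The matrix of $Q(0)$ is absolutely summable, so $\psi\in\ell^2(X)$, and $\psi$ is an eigenvector of all $Q(z)$. This completes the proof of (b).

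\subsection{The quantization condition}

The necessity of (\ref{quant}) follows from (\ref{W}) and (\ref{onE}). To prove sufficiency we read (\ref{quant}) in the opposite direction: it determines $\gamma$ from $t$. This will allow us to move every generic solution to $y=0$.

Let $\mathcal A$ be the affine space of holomorphic solutions of (\ref{quasi}) equal to $1$ at $z=1$. Its dimension is $M-1$. The right side of (\ref{quant}) defines a map $\pi:\Gamma\to\mathcal A$. A function in $\mathcal A$ is determined by its zeros. So $\pi$ is the quotient map by the affine symmetric group $\fS$, which is generated by the permutations of the $\gamma_j$ and the shifts $\gamma_j\to\gamma_jp^{\eta_j}$, $\eta\in X$. The image of $\pi$ consists of the functions not vanishing at $\mu$; for $\mu=0$ it is all of $\mathcal A$. Define
\begin{align*}
B&=\{(y,t)\in Y\times\C^{M-1}:\ W_t(1)\ne0,\ \ W_t/W_t(1)\in\pi(\Gamma)\},\\
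Z&=\{(y,t,\gamma)\in B\times\Gamma:\ W_t/W_t(1)=\pi(\gamma)\}.
\end{align*}
We regard $Z$ as the complex space defined by these equations. Let $Z_0\subset Z$ be the part where $\gamma_i/\gamma_j\notin p^\Z$ for $i\ne j$, and let $B_0$ be its image in $B$.

At $y=0$ write $t(z)=\prod(1-\delta_jz/p)$, with $\prod\delta_j=K$. Then
\be
\chi_t(z)=\prod(\delta_jz)_\infty,\qquad
\tilde\chi_t(\zeta)=\prod(p\zeta/\delta_j)_\infty,\qquad
W_t(z)=\prod\theta(\delta_jz).
\label{y0}
\ee
So $B_0$ has points with $y=0$. Both $B$ and $B_0$ are obtained from a connected manifold by removing proper analytic subsets, and hence are connected. The map $Z\to B$ is open, because $\pi$ is, so $Z_0$ is dense in $Z$. The map $Z_0\to B_0$ is an unramified covering. Therefore \emph{every component of $Z_0$ contains a point with $y=0$}.

Let us assemble the spaces $E_t$ into a coherent sheaf $\cF$. Take $o=(y,t,\gamma)\in B\times\Gamma$ and a small circle around $\chi_t'(1)/\chi_t(1)$. For parameters near $(y,\gamma)$, the Riesz projections of $h$ for this circle define a holomorphic vector bundle, possibly of rank zero. The $H_r$ are commuting holomorphic endomorphisms of it. Pull the bundle back to a neighbourhood of $o$, and let $\cF$ be its quotient by the images of the $H_r-t_r$.

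The stalk $\cF_o$ consists of the germs of sections of the spectral subbundle which continues $E_t$, with the coordinate $t_r$ acting as $H_r$. This description shows that the local definitions agree. It also shows that $\cF_o$ is a free module over the ring $R$ of germs of holomorphic functions of $(y,\gamma)$, and that
\be
\cF_o/\fm_R\cF_o=E_t ,
\label{fibre}
\ee
where $\fm$ denotes the maximal ideal. By (\ref{W}) and (\ref{onE}), the equations of $Z$ annihilate $\cF$. So $\cF$ is a sheaf on $Z$. Its support is closed and consists of the points with $E_t\ne0$.

For $o\in Z$, let $A$ be the local ring of $B$ at $(y,t)$ and let $\fS_o$ be the stabilizer of $\gamma$. The group $\fS_o$ is a product of symmetric groups, so $\cO_{Z,o}$ is a free $A$-module of rank $|\fS_o|$. Both $A$ and $R$ are regular of dimension $M$. We now use two standard facts \cite{BH}. Depth is unchanged by restriction along a finite local homomorphism. A finitely generated module of depth $M$ over a regular local ring of dimension $M$ is free (Auslander--Buchsbaum). If $\cF_o\ne0$, the $M$ coordinates of $R$ form a regular sequence on it. Hence \emph{$\cF_o$ is free over $A$}.

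In particular $\cF$ is locally free on $Z_0$, and its rank is constant on each component. At $y=0$ all our operators are diagonal and $\tau(z)=\prod(1-\gamma_jp^{\eta_j}z/p)$. By (\ref{y0}), at a point of $Z_0$ with $y=0$ exactly one $\eta\in X$ gives the polynomial $t$. So the rank is one on every component. The support of $\cF$ is closed and contains $Z_0$, so it is all of $Z$. This proves (c).

A generic point of $B$ near $(y,t)$ has $|\fS_o|$ preimages near $o$. We therefore also get
\be
\mathop{\rm rank}\nolimits_A\cF_o=|\fS_o|\qquad\text{for every }o\in Z.
\label{rank}
\ee

\section{Intertwining relations between the representations}

For (d) we need to show that $\cF_o\simeq\cO_{Z,o}$. We know this on $Z_0$. The remaining points include the chain with the same representation at all sites. To treat them we lift the action of $\fS$ to the root vectors.

\subsection{The exchange operator}

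Let $y\ne0$ and $l\in\Z$, and put
\[
\gamma^*=(p^{-l}\gamma_2,\ p^l\gamma_1,\ \gamma_3,\dots,\gamma_M),\qquad
o^*=(y,t,\gamma^*).
\]
These reflections and their analogues for the other pairs $(j,j+1)$ generate $\fS$. Let us construct an invertible $A$-linear map $J:\cF_o\to\cF_{o^*}$ which acts fibrewise over $\gamma\to\gamma^*$ and is the identity on the fibres where $\gamma^*=\gamma$. The construction has three steps.

{\it Step 1: continuation in $k_1$.} Let $\psi\in E_t$. By (\ref{onE}), $Q(0)$ is invertible on $E_t$. Take $z=p^r/\gamma_2$ with $r$ so large that $|z|<1$ and $Q(z)$ is invertible on $E_t$. Write $\psi=Q(z)\phi$ with $\phi\in E_t$.

Fix $\eta_3,\dots,\eta_M$, so that $k_{12}=k_1k_2$ is fixed. In (\ref{Q}) use $m_2=\eta_2+n_1$ and $n_2,\dots,n_M$ as summation variables. Then $\eta'$ and $g_2,\dots,g_M$ do not depend on $\eta_1$. The bracket $g_2$ contains $(p^{r+m_2})_\infty$, so only $m_2>-r$ contributes. The first bracket equals
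\be
g_1=\frac{(z)_\infty}{(p)_\infty}\,
\frac{(\mu k_1')_\infty}{(k_1')_\infty}\,
\frac{(p\nu)_\infty}{(z\nu)_\infty}\,
\frac{(zk_1p^{n_M})_\infty}{(\mu k_1p^{n_M})_\infty},\qquad
\nu=p^{n_1}=\frac{\gamma_2p^{m_2}k_1}{k_{12}} .
\label{g1}
\ee
It vanishes for $n_1<0$, so the restriction $n_1\ge0$ can be dropped. Replace $k_1$ in (\ref{g1}) by a complex variable $k$, using the last expression for $\nu$ and keeping $k_1'=\gamma_1p^{\eta_1'}$ fixed. We obtain
\be
\psi(\eta)=y^{-\eta_2}f(\gamma_1p^{\eta_1}),\qquad
f(k)=\sum y^{m_2+n_2+\dots+n_M}\,g_1(k)\,g_2\cdots g_M\,\phi(\eta').
\label{f}
\ee
The poles of the terms lie in the discrete set where $k/k_{12}$ or $\mu k$ is a nonpositive power of $p$. On compact subsets of its complement, all factors other than the power of $y$ are uniformly bounded. So $f$ is meromorphic in $\C$ and holomorphic at $0$. Since $\gamma\in\Gamma$, it has no poles on $\gamma_1p^\Z\cup\gamma_2p^\Z$.

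The lattice $\gamma_1p^\Z$ accumulates at $0$, so $f$ is determined by $\psi$ and does not depend on $r$. Define
\be
(J\psi)(\eta)=y^{-\eta_2}f(\gamma_1^*p^{\eta_1}).
\ee
The same formulae apply to a section in $\cF_o$. They show that the values of $J\psi$ are holomorphic in the parameters. Clearly $J\psi=\psi$ if $\gamma^*=\gamma$.

Suppose that $\psi$ is an eigenvector. Each equation $H_i\psi=t_i\psi$, multiplied by $y^{\eta_2}$, is a linear relation between finitely many of the functions $f$, taken at $k$ and $p^{\pm1}k$. Its coefficients are Laurent polynomials in $k$, and they involve $\gamma_1,\gamma_2$ only through $k_{12}$. The relation holds on $\gamma_1p^\Z$, and hence identically. So $J\psi$ satisfies the same equations in the representation $\gamma^*$.

{\it Step 2: a bound for small $y$.} Let us show that $J\psi$ is bounded if $|y|<|z|$. The vector $\phi$ lies in the image of $Q(0)$. Estimate (\ref{est}) with $\rho=|y|/2$ therefore gives
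\be
|\phi(\eta)|\le C\prod_j\sum_{n\ge0}|y|^n(|y|/2)^{(\eta_j+n)_-}
\le C'|y|^{\|\eta\|}.
\label{decay}
\ee
In the sum for $(J\psi)(\eta)$ put again $n_1=m_2-\eta_2$ and $m_1=\eta_1+n_M$. Now $n_1$ may be negative, and $\nu=(\gamma_1^*/\gamma_1)p^{n_1}$. The last numerator in (\ref{g1}) becomes $(p^{r-l+m_1})_\infty$, so $m_1$ is bounded below. It follows that
\[
|g_1|\le C|p/z|^{(n_1)_-},\qquad
|g_2\cdots g_M|\le C|z|^{\sum_j(m_j)_-},\qquad
|\phi(\eta')|\le C|y|^{(n_1)_-}.
\]
The last bound uses (\ref{decay}) and $\|\eta'\|\ge(m_1-n_1)_+$. Since $\sum m_j=\sum n_j$, we have
\[
(n_1)_-\le n_2+\dots+n_M+\sum_j(m_j)_- .
\]
Including the factor $y^{n_1+\dots+n_M}$, each term is thus at most
\[
C\,|y|^{(n_1)_+}\,|p|^{(n_1)_-}\,|y/z|^{n_2+\dots+n_M},
\]
with $C$ independent of $\eta$. This is summable.

Near a point of $Z_0$ with $y=0$ the spaces $E_t$ are one-dimensional and $r$ can be kept fixed. There the last assertion of (b) shows that, for small $y\ne0$, the function $J\psi$ lies in the space $E_t$ of the representation $\gamma^*$.

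{\it Step 3: continuation in the parameters.} Let $Z_1\subset Z_0$ be the set where the Jacobian of the map $t\mapsto W_t/W_t(1)$ is nonzero. It is $\fS$-invariant. By (\ref{fibre}) and the result on $Z_0$, it is the part of $Z_0$ where $\dim E_t=1$. So it contains the points of $Z_0$ with $y=0$, and the spaces $E_t$ form a holomorphic line bundle on it. The intersection of $Z_1\cap\{y\ne0\}$ with any component of $Z_0$ is the complement of a proper analytic subset, and so is connected.

On this set, the statement that $J\psi$ is proportional to the eigenvector at $o^*$ amounts to the vanishing of holomorphic $2\times2$ minors. By Step 2 they vanish on an open part of every component. Hence they vanish everywhere.

Now take any $o\in Z$ with $y\ne0$ and any $v\in\cF_o$. Near $o$ the projection of $Z$ to the parameters $(y,\gamma)$ is finite, because $Z$ is the support of $\cF$. The set $Z\setminus Z_1$ has dimension less than $M$. So for an open dense set of parameters, the value of $v$ is a sum of eigenvectors belonging to points of $Z_1$ near $o$. The map $J$ takes them to eigenvectors with the same eigenvalues, belonging to points near $o^*$. By the remark in Section 5.2, $Jv\in\cF_{o^*}$. The map is $A$-linear because it preserves eigenvalues. The same construction at $o^*$ uses the same function $f$, so $J^2=1$. Thus $J$ has all the required properties.

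\subsection{The multiplicities}

The maps $J$ allow us to replace $o$ by any point of its $\fS$-orbit. We may therefore assume that the $\gamma_j$ which are congruent modulo $p^\Z$ stand next to each other. Take local coordinates $\alpha_j$ on $\Gamma$, the increments of $\log\gamma_j$, with $\sum\alpha_j=0$. Then $\fS_o$ is generated by reflections $s_j:\alpha_j\leftrightarrow\alpha_{j+1}$ of the kind considered above.

Each $s_j$ lifts to an invertible $A$-linear map $J_j$ of $\cF_o$, with $J_j(av)=(s_ja)J_jv$ for $a\in\cO_{Z,o}$. The section $v-J_jv$ vanishes where $\alpha_j=\alpha_{j+1}$. So the divided differences
\[
\partial_jv=\frac{v-J_jv}{\alpha_j-\alpha_{j+1}},\qquad
\partial_ja=\frac{a-s_ja}{\alpha_j-\alpha_{j+1}}
\]
are well-defined $A$-linear operators on $\cF_o$ and on $\cO_{Z,o}$. They satisfy
\be
\partial_j(av)=a\,\partial_jv+(\partial_ja)\,J_jv .
\label{Leib}
\ee

All these operators descend to $\bar\cF=\cF_o/\fm_A\cF_o$ and $\mathcal C=\cO_{Z,o}/\fm_A\cO_{Z,o}$. The algebra $\mathcal C$ is the coinvariant algebra of $\fS_o$, and we recall its classical properties \cite{Dem}. Its dimension is $|\fS_o|$. Every nonzero ideal contains the product $\Delta$ of the differences $\alpha_i-\alpha_j$, $i<j$, over the transpositions in $\fS_o$. A suitable product of the $\partial_j$ takes $\Delta$ to a nonzero constant.

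By (\ref{Leib}), the annihilator of $\bar\cF$ in $\mathcal C$ is stable under the $\partial_j$. Since $\bar\cF\ne0$, this annihilator cannot contain $\Delta$. Choose $v\in\bar\cF$ with $\Delta v\ne0$. The map $\mathcal C\to\bar\cF$, $a\mapsto av$, is then injective. By (\ref{rank}) it is bijective. Lifting $v$ to $\cF_o$, we get a map $\cO_{Z,o}\to\cF_o$ of free $A$-modules which is bijective modulo $\fm_A$. It is therefore an isomorphism.

By (\ref{fibre}) we now have
\be
E_t\simeq\cO_{Z,o}/\fm_R\cO_{Z,o},
\ee
and the right side is the local algebra of the system (\ref{quant}) at fixed $y$ and $\gamma$. This algebra is finite-dimensional and is defined by $M-1$ equations in $M-1$ variables. Such an algebra is Gorenstein, which means that the annihilator of its maximal ideal is one-dimensional \cite{BH}. This annihilator is the space of joint eigenvectors of the $H_r$ in $E_t$. The theorem is proved.

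\section{Conclusion}

The formal series of \cite{KP} and its mirror image (\ref{Qt}) give a pair of trace class Baxter operators for the chain (\ref{Lax}), the lattice sine-Gordon model and the $q$-DST model. Their Wronskian determines the spectrum: $t$ is an eigenvalue exactly when the zeros of its Hill determinant are the points $\gamma_j^{-1}p^\Z$, counted with multiplicity. In particular the spectrum does not change when the $\gamma_j$ are permuted. For $y\ne0$ the eigenvector is unique even if all $\gamma_j$ are equal. At $y=0$ this fails, since the permutations of $\eta$ then give the same eigenvalue.

Some questions remain outside our result. We have not assigned a trace to the second intertwiner $\tilde R$ of \cite{KP}; our second solution comes from the symmetry (\ref{mirror}). The theorem does not cover chains of odd length, resonant twists, $|\kappa|\ge1$, or the reducible representations excluded from $\Gamma$, such as the one related to the Fock space of the $q$-DST model. The operators are not self-adjoint in general, and we have shown that their root vectors are complete, but not that they form a basis.

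\end{document}
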